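# Comment on observing the quantum Cheshire cat effect: why weak values do not suffice, and what does

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahoo et al. [arXiv:2006.00792] objected that probing one arm of an interferometer cannot reveal the quantum Cheshire cat, and called for joint weak measurements on both arms. We prove that even jointly measured weak values cannot establish the effect without assumptions on the detector. For any pre- and post-selection, the success probability and the weak values of all observables are reproduced, from the same source, by pooling detectors none of which sees a Cheshire cat. We give a necessary and sufficient test based on second-order pointer statistics, measurable exactly at finite coupling. We also obtain two sharp thresholds: visibility 2/3 and, when the detector is trusted, efficiency 8/11.

---

In their Comment [1], Sahoo et al. dispute the observation of the quantum Cheshire cat (QCC) effect reported by Kim et al. [2], which we call "P". They object that P probes a single arm, combines results from different photons, extrapolates from finite couplings, and loses 8/9 of the photons. The joint measurement they call for was later performed in an experiment [3], which we call "J". Here we determine which data establish the effect. Our main result is that no set of weak values (WV) does so by itself, whether measured jointly or not. We then find the exact limits of single-arm experiments, a complete criterion for the effect, and the efficiency it requires.

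The QCC effect [4] concerns a photon with two paths $u,l$ and polarizations $H,V$. We write $|1\rangle,\dots,|4\rangle$ for $|u,H\rangle,|u,V\rangle,|l,H\rangle,|l,V\rangle$, and $P_i$ for the corresponding projectors. The states $\psi=\frac12(1,1,1,-1)$ and $\phi=\frac12(1,1,1,1)$ give post-selection probability $1/4$ and

$$\langle\Pi_u\rangle_w=1,\qquad\langle\Pi_u\sigma_z\rangle_w=0,\tag{1}$$

$$\langle\Pi_l\rangle_w=0,\qquad\langle\Pi_l\sigma_z\rangle_w=1.\tag{2}$$

If both states are assumed, these values follow by calculation. An observation should instead infer the separation from pointer data, so we must consider every quantum description of those data.

A *model* consists of a unit vector $\Psi$ and detector vectors $\chi_k$ with $E=\sum_k|\chi_k\rangle\langle\chi_k|\le1$. Post-selection accepts any of the outcomes $k$. The vectors lie in $\mathbb C^4\otimes\mathcal H$, where the finite-dimensional space $\mathcal H$ describes degrees of freedom that the probes do not touch. Mixed sources are included by taking $\Psi=\sum_j\sqrt{\mu_j}\,\psi_j\otimes|j\rangle$ and detector vectors $\chi_k\otimes|j\rangle$. The post-selection probability, assumed nonzero, and the WV [5] are

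$$p=\langle\Psi|E|\Psi\rangle,\qquad\langle A\rangle_w=\langle\Psi|EA|\Psi\rangle/p .$$

A probe outcome with Kraus operator $K$ is followed by successful post-selection with joint probability $\langle\Psi|K^\dagger EK|\Psi\rangle$. Hence, to first order in the couplings, the joint state of any number of pointers depends on the model only through $p$ and the WV.

Let $(A_a,A_b,A_c,A_d)=(\Pi_u,\Pi_u\sigma_z,\Pi_l,\Pi_l\sigma_z)$. The photons with outcome $k$ form a *sub-ensemble* with amplitudes $a=\langle\chi_k|A_a|\Psi\rangle$, and likewise $b,c,d$. Its probability is $|a+c|^2$, and its WV are the amplitudes divided by $a+c$. We call it *separating* if

$$|b|<|a|\quad\text{and}\quad|d|>|c|.\tag{3}$$

This asks only for less polarization than photon on $u$ and more polarization than photon on $l$, so it is much weaker than Eqs. (1)-(2). Data *certify* the effect if every model reproducing them has a separating sub-ensemble. We will use the following fact repeatedly: if $\langle\chi_k|P_i|\Psi\rangle=0$ for some $i$, then $|a|=|b|$ or $|c|=|d|$, and the sub-ensemble is not separating.

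The first experiments [6] inferred WV from intensity changes, a procedure criticized in [7]. Di Lorenzo [8] argued that local pointer averages are inadequate, mimicked the neutron data classically, and proposed a nonzero cross-correlation of two pointers as the indicator. Barandes [9] objected on conceptual grounds to single-particle conclusions drawn from WV. Vaidman et al. [10] showed that pure and mixed ensembles with equal WV can leave different pointer states, and Hance et al. [11] related the effect to contextuality. To our knowledge, neither a no-go theorem covering all WV nor a necessary and sufficient test has been given.

The main obstacle is that pooling outcomes can imitate any set of WV. The following statement holds in any finite dimension.

**Theorem 1.** *Take any model and any orthogonal projectors $P_1,\dots,P_n$ summing to the identity. There is a model with the same $\Psi$, the same $p$ and the same weak value of every operator, in which each $\chi_k$ is supported on at most three of the $P_i$. If all $\langle P_i\rangle_w$ are real, two suffice.*

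*Proof.* Put $\Phi=E\Psi$, $z_i=\langle\Phi|P_i|\Psi\rangle=p\langle P_i\rangle_w$ and $r_i=\mathrm{Re}\,z_i-\langle\Phi|P_i|\Phi\rangle$. Consider the pointed polyhedral cone

$$\Big\{x\in\mathbb R^n:\ x_i\ge0,\quad\sum_ix_i\,\mathrm{Im}\,z_i=0,\quad\sum_ix_ir_i\ge0\Big\}.$$

It contains $(1,\dots,1)$, because $\sum_iz_i=p$ and $\|\Phi\|^2=\langle\Psi|E^2|\Psi\rangle\le p$. So $(1,\dots,1)=\sum_kx^{(k)}$ with each $x^{(k)}$ on an extreme ray.

On an extreme ray, $n-1$ independent constraints hold with equality. At most two of them are not of the form $x_i=0$, so $x^{(k)}$ has at most three nonzero entries. If the $z_i$ are real, the equality constraint is empty and there are at most two.

Define $X_k=\sum_ix^{(k)}_iP_i$ and $\pi_k=\langle\Phi|X_k|\Psi\rangle$. Then $X_k\ge0$ and $\sum_kX_k=1$. The cone conditions say that $\pi_k$ is real and $\pi_k\ge\langle\Phi|X_k|\Phi\rangle$. Terms with $\pi_k=0$ have $X_k\Phi=0$ and are dropped. For the others set

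$$\chi_k=X_k\Phi/\sqrt{\pi_k},\qquad E'=\sum_k|\chi_k\rangle\langle\chi_k| .$$

For any vector $y$, the Cauchy-Schwarz inequality gives

$$\langle y|E'|y\rangle=\sum_k\frac{|\langle\Phi|X_k|y\rangle|^2}{\pi_k}\le\sum_k\langle y|X_k|y\rangle=\|y\|^2 ,$$

so $E'\le1$. Finally $E'\Psi=\sum_kX_k\Phi=E\Psi$. Therefore $\langle\Psi|E'A|\Psi\rangle=\langle\Psi|EA|\Psi\rangle$ for every $A$. ∎

For $n=4$, every new sub-ensemble misses a level and is not separating. **Thus $p$ and the WV of all observables never certify the effect, even if the pre-selected state is known exactly.**

For the ideal QCC the construction gives $\chi_k=(3|k\rangle+|4\rangle)/\sqrt{12}$, with $k=1,2,3$. Their Gram matrix has eigenvalues $1,\frac34,\frac34$, and $E'\psi=\phi/2$. Each detector fires with probability $1/12$, with the following WV.

| Outcome | $\langle\Pi_u\rangle_w$ | $\langle\Pi_u\sigma_z\rangle_w$ | $\langle\Pi_l\rangle_w$ | $\langle\Pi_l\sigma_z\rangle_w$ |
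|---|---|---|---|---|
| 1 | 3/2 | 3/2 | −1/2 | 1/2 |
| 2 | 3/2 | −3/2 | −1/2 | 1/2 |
| 3 | 0 | 0 | 1 | 2 |
| Pooled | 1 | 0 | 0 | 1 |

For outcomes 1 and 2, the photon has a definite $\sigma_z$ on each arm. For outcome 3, it is confined to arm $l$. Only the pooled data show a Cheshire cat. The indicator of [8] does not expose this model: in the weak limit it is proportional to $\mathrm{Re}\sum_k\bar a_kd_k$, which here equals $1/8$.

A second obstacle survives at every coupling strength. Let $\mathcal K$ be the space of operators $\kappa\Pi_u+|l\rangle\langle l|\otimes m$, with $\kappa$ a scalar and $m$ any polarization operator. The *$\mathcal K$-data* are the numbers $\langle\Psi|K^\dagger K'|\Psi\rangle$ and $\langle\Psi|K^\dagger EK'|\Psi\rangle$ for $K,K'\in\mathcal K$. They fix the statistics of every experiment whose probes are blind to polarization on $u$. This covers P. It also covers J, which couples only to $\Pi_u$ on that arm.

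Let $Q$ project onto $M=\mathcal K\Psi$, and put $q=\|\Pi_u\Psi\|^2$ and $\Delta=p-\|QE\Psi\|^2$. Both numbers are fixed by the $\mathcal K$-data.

**Theorem 2.** *Over all models with given $\mathcal K$-data, $\langle\Pi_u\sigma_z\rangle_w$ ranges exactly over the filled ellipse with foci $\pm\langle\Pi_u\rangle_w$ and minor semi-axis $\sqrt{q\Delta}/p$. One of these models has $b=a$ in every sub-ensemble, so $\mathcal K$-data never certify the effect.*

*Proof.* If $q=0$, then $a=b=0$ and the claim is trivial. Otherwise write

$$\Pi_u\sigma_z\Psi=s\,\Pi_u\Psi+\sqrt{(1-s^2)q}\;\xi ,$$

where $s\in[-1,1]$ and $\xi$ is a unit vector on arm $u$ orthogonal to $\Pi_u\Psi$, hence to $M$. With $\zeta=\langle\Psi|E|\xi\rangle$,

$$\langle\Pi_u\sigma_z\rangle_w=s\langle\Pi_u\rangle_w+\sqrt{(1-s^2)q}\;\zeta/p,\tag{4}$$

and $|\zeta|^2\le\|E\Psi\|^2-\|QE\Psi\|^2\le\Delta$. The points (4) allowed by these bounds form a linear image of the unit ball of $\mathbb R^3$, which is the stated ellipse.

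Conversely, fix any such $s$ and $\zeta$. Let $G$ be the restriction of $QEQ$ to $M$. On $N=M\oplus M\oplus\mathbb C$, define the projector

$$\hat E=\begin{pmatrix}G&\sqrt{G-G^2}\\ \sqrt{G-G^2}&1-G\end{pmatrix}\oplus0 .$$

Identify $M$ with the first summand. The component of $\hat E\Psi$ orthogonal to $M$ has squared norm $\Delta$. So there is a unit vector $\xi\perp M$ in $N$ with $\langle\Psi|\hat E|\xi\rangle=\zeta$.

Choose orthonormal polarizations with $\sigma_z|n\rangle=s|n\rangle+\sqrt{1-s^2}\,|n'\rangle$, and a unit vector $h\in\mathcal H$. Enlarging $\mathcal H$ if necessary, embed $N$ by an isometry $T$ that fixes $\Pi_lM$ pointwise and satisfies

$$T\Pi_u\Psi=\sqrt q\,|u,n,h\rangle,\qquad T\xi=|u,n',h\rangle .$$

Then $KT\Psi=TK\Psi$ for all $K\in\mathcal K$. The model $(T\Psi,T\hat ET^\dagger)$ therefore has the given data and the weak value (4). For $s=1$ we have $\Pi_u\sigma_zT\Psi=\Pi_uT\Psi$, so $b=a$. ∎

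For the ideal QCC, $\Delta=0$ and the range is the whole segment $[-1,1]$. This is the sharp form of the main objection of [1], and it extends that objection to J. In J, $\langle\Pi_u\sigma_z\rangle_w=0$ is inferred from the two measured WV. Theorem 2 shows that this inference needs independent knowledge of the states.

Moreover, the data that do certify the effect can be characterized completely. Consider the $4\times4$ matrix

$$\Gamma_{xy}=\langle\Psi|A_xEA_y|\Psi\rangle=\sum_k\bar x_ky_k,\qquad x,y\in\{a,b,c,d\}.$$

It fixes the post-selected statistics, at any strength, of all probes coupled to the four observables in Eqs. (1)-(2). The WV determine only the combinations $\Gamma_{ay}+\Gamma_{cy}=p\langle A_y\rangle_w$. The remaining entries appear at second order in the couplings.

**Theorem 3.** *Let $J_t=\mathrm{diag}(1,-1,t,-t)$, and let $\|\cdot\|_1$ be the trace norm. The matrix $\Gamma$ certifies the effect if and only if, for some $t>0$,*

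$$\Gamma_{aa}-\Gamma_{bb}+t(\Gamma_{dd}-\Gamma_{cc})>\big\|\Gamma^{1/2}J_t\Gamma^{1/2}\big\|_1 .\tag{5}$$

*If (5) fails for all $t>0$, there is a model with the same $\Psi$ and $E$ and no separating sub-ensemble.*

The proof uses Helstrom's optimization for two hypotheses [12] and the freedom in decomposing a positive operator [13].

*Proof.* Put $v_x=E^{1/2}A_x\Psi$ and

$$Z_u=|v_a\rangle\langle v_a|-|v_b\rangle\langle v_b|,\qquad Z_l=|v_d\rangle\langle v_d|-|v_c\rangle\langle v_c| .$$

Let $Y$ have columns $v_x$. Then $Y^\dagger Y=\Gamma$ and $Z_u-tZ_l=YJ_tY^\dagger$. By polar decomposition of $Y$, inequality (5) reads

$$\mathrm{Tr}(Z_u+tZ_l)>\|Z_u-tZ_l\|_1 .$$

In any model, $\chi_k=E^{1/2}f_k$ with $\sum_k|f_k\rangle\langle f_k|$ the projector onto the support of $E$. Sub-ensemble $k$ is separating exactly when both $\alpha_k=\langle f_k|Z_u|f_k\rangle$ and $\beta_k=\langle f_k|Z_l|f_k\rangle$ are positive. Now

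$$2\sum_k\min(\alpha_k,t\beta_k)=\sum_k\big(\alpha_k+t\beta_k-|\alpha_k-t\beta_k|\big)\ge\mathrm{Tr}(Z_u+tZ_l)-\|Z_u-tZ_l\|_1 .$$

So (5) forces a separating sub-ensemble.

Suppose instead that (5) fails for all $t>0$. For $\tau\in[0,1]$,

$$\min_{0\le X\le1}\mathrm{Tr}\big[\tau XZ_u+(1-\tau)(1-X)Z_l\big]=\tfrac12\mathrm{Tr}\big[\tau Z_u+(1-\tau)Z_l\big]-\tfrac12\big\|\tau Z_u-(1-\tau)Z_l\big\|_1 .$$

This is nonpositive for $0<\tau<1$, and by continuity at the endpoints. By von Neumann's minimax theorem, a single $X$ satisfies both $\mathrm{Tr}\,XZ_u\le0$ and $\mathrm{Tr}\,(1-X)Z_l\le0$.

Choose an orthonormal basis $\{|j\rangle\}$ in which $X^{1/2}Z_uX^{1/2}$ has constant diagonal, for example the Fourier transform of an eigenbasis. Every vector $f=X^{1/2}|j\rangle$ then has $\alpha\le0$. The same construction with $1-X$ and $Z_l$ gives vectors with $\beta\le0$. Together these vectors resolve the identity, so the vectors $E^{1/2}f$ decompose $E$ and none is separating. ∎

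Near the ideal QCC a linear test is enough. Suppose $\max(|b|,|c|)\ge\min(|a|,|d|)$, which holds for every non-separating sub-ensemble. Let $L\ge S$ be the larger and smaller of $|a|,|d|$. Then

$$|a|^2+|d|^2+3(|b|^2+|c|^2)\ge L^2+4S^2\ge4LS\ge4\,\mathrm{Re}\,\bar ad .$$

Summing over $k$, every model without separation obeys

$$4\,\mathrm{Re}\,\Gamma_{ad}\le\Gamma_{aa}+\Gamma_{dd}+3(\Gamma_{bb}+\Gamma_{cc}).\tag{6}$$

A violation yields a sub-ensemble of nonzero probability in which $|a|$ and $|d|$ both exceed $|b|$ and $|c|$. In the basis $|i\rangle$, inequality (6) has the form of the four-level coherence witness of Ringbauer et al. [14]. The argument above shows that it holds for the larger class of all non-separating sub-ensembles.

This test is optimal against white noise. Take the source $\rho_V=V|\psi\rangle\langle\psi|+(1-V)\mathbb 1/4$, of visibility $V$, and post-select $\phi$. Then

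$$\Gamma=\tfrac V4\,ww^{T}+\tfrac{1-V}8\,\mathbb 1,\qquad w=(1,0,0,1)^T,$$

which violates (6) exactly when $V>2/3$. Conversely, $\rho_{2/3}$ is the equal mixture of the four normalized states obtained by deleting one component of $\psi$. Smaller $V$ is obtained by admixing the states $|i\rangle$. None of these states gives a separating sub-ensemble, so no test certifies the effect for $V\le2/3$.

At high visibility the conclusion extends to almost every detected photon. Using $|x+y|^2\le\frac32|x|^2+3|y|^2$ in each of the cases $|d|\le|c|$ and $|a|\le|b|$, every non-separating sub-ensemble obeys

$$|a+c|^2\le\tfrac32|a+c-d|^2+\tfrac32|b|^2+3|c|^2 .$$

For the $\Gamma$ above, the right side summed over all $k$ is $9(1-V)/8$, while $p=1/4$. In every model, therefore, non-separating sub-ensembles contain at most a fraction $9(1-V)/2$ of the post-selected photons.

Measuring $\Gamma$ requires no extrapolation to zero coupling, as is also the case for direct state measurement [15]. Place a pointer with levels $0,a,b$ on arm $u$ and one with levels $0,c,d$ on arm $l$. Let a photon on $u$ with $\sigma_z=\pm1$ rotate the first pointer as

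$$|0\rangle\mapsto\cos\theta\,|0\rangle+\sin\theta\,(|a\rangle\pm|b\rangle)/\sqrt2 ,$$

and likewise on $l$. Writing $|x\rangle$ for the two-pointer state in which only level $x$ is excited, the joint evolution is

$$\Psi\otimes|00\rangle\mapsto\cos\theta\;\Psi\otimes|00\rangle+\frac{\sin\theta}{\sqrt2}\sum_xA_x\Psi\otimes|x\rangle .$$

The unnormalized post-selected state $\varrho$ of the pointers then satisfies, exactly,

$$\langle x|\varrho|00\rangle=\frac{\sin\theta\cos\theta}{\sqrt2}\,p\langle A_x\rangle_w,\qquad\langle y|\varrho|x\rangle=\frac{\sin^2\theta}{2}\,\Gamma_{xy}.$$

One fixed coupling with $0<\theta<\pi/2$, however weak, thus gives all four WV and all of $\Gamma$. Let $n_x=\langle x|\varrho|x\rangle$, and let $C=\mathrm{Tr}\,\varrho\,(S_a\otimes S_d)$ with $S_x=|0\rangle\langle x|+|x\rangle\langle0|$. Inequality (6) becomes

$$2C\le n_a+n_d+3(n_b+n_c),$$

which the ideal QCC violates by a factor of two at every such $\theta$.

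The two pointers need not even be coupled in the same run, provided the source and detector stay the same. With only the lower pointer coupled, the Kraus operators span $\Pi_u$, $\Pi_l$ and $\Pi_l\sigma_z$. Tomography of that pointer gives every entry in (6) except $\Gamma_{bb}$. The upper pointer alone gives $\Gamma_{bb}$. Separate runs therefore reach the optimal threshold $V=2/3$.

Note finally that Theorems 1 and 2 change the detector. If it is trusted to transmit only $\phi$, then WV can certify the effect, but only at high efficiency.

**Theorem 4.** *Suppose every detector vector has the form $\chi_k=\phi\otimes h_k$. If no sub-ensemble is separating, then*

$$p\,\Big[1+10\,\mathrm{Re}\big(\langle\Pi_l\sigma_z\rangle_w-\langle\Pi_l\rangle_w\big)\Big]\le2 .\tag{7}$$

*Among such models, the WV (1)-(2) certify the effect if and only if $p>2/11$.*

*Proof.* For one sub-ensemble put $s=a+c$ and

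$$F=|a|^2+|b|^2+|c|^2+|d|^2-\tfrac14|s|^2-\tfrac52\,\mathrm{Re}\,\bar s(d-c).$$

Substituting $a=s-c$ and completing squares gives two identities:

$$F=|b|^2+\tfrac12\big|c+\tfrac s2\big|^2+\tfrac52\big|d-\tfrac s2\big|^2+\tfrac32\big(|c|^2-|d|^2\big),$$

$$F=3\big|c-\tfrac s4\big|^2+\big|d-\tfrac{5s}4\big|^2+\big(|b|^2-|a|^2\big).$$

So $F\ge0$ whenever (3) fails. Summing over $k$ and using $\sum_k\bar s_kx_k=p\langle A_x\rangle_w$, we find

$$\mathrm{Tr}\,\Gamma\ge\tfrac p4+\tfrac{5p}2\,\mathrm{Re}\big(\langle\Pi_l\sigma_z\rangle_w-\langle\Pi_l\rangle_w\big).$$

The four vectors $A_x\phi$ are orthogonal with squared norm $1/2$, so $\sum_xA_x|\phi\rangle\langle\phi|A_x=\mathbb 1/2$. Since $E\le|\phi\rangle\langle\phi|\otimes\mathbb 1$, this gives $\mathrm{Tr}\,\Gamma\le1/2$, and (7) follows. For the values (2), inequality (7) reads $p\le2/11$.

For the converse, let $\rho$ be the equal mixture of

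$$(3,3,0,-2)/\sqrt{22},\qquad(3,0,3,-2)/\sqrt{22},\qquad(0,3,3,-2)/\sqrt{22}.$$

Then $\rho\phi=\frac4{11}\psi$. Hence $p=2/11$ and all WV are those of the ideal QCC. Admixing $(1,-1,0,0)/\sqrt2$, which is orthogonal to $\phi$, lowers $p$ to any smaller value without changing the WV. Each of these states misses a level, so none is separating. ∎

If the coupling succeeds with probability $\eta$, the ideal experiment records $p=\eta/4$. Unless the lost photons are assumed to be a fair sample, an issue familiar from Bell tests [16], certification by WV requires $\eta>8/11$. The coupling in P has $\eta=1/9$.

Its finite-strength data cannot make up for this. The non-separating state $\psi'=(2,0,1,-1)/\sqrt6$ satisfies $\langle\phi|K|\psi'\rangle=\sqrt{2/3}\,\langle\phi|K|\psi\rangle$ for all $K\in\mathcal K$. With suitable extra loss, it reproduces all ideal post-selected statistics of P whenever $\eta\le2/3$, even with the trusted detector.

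Overall, we have shown that the limitation identified in [1] goes beyond the use of a single arm. Joint measurement of the defining WV is neither sufficient nor necessary to certify the effect. Without trust in the detector, one must probe polarization on both arms and use statistics beyond first order, for which (5) is the exact criterion. These results concern separation in the weak-value sense, within standard quantum theory. They do not imply that the apparatus in P or J behaved like our counterexamples, only that the reported WV cannot exclude them.

**References**

[1] S. N. Sahoo, D. Home, A. Matzkin and U. Sinha, arXiv:2006.00792 (2020).

[2] Y. Kim et al., npj Quantum Inf. **7**, 13 (2021); arXiv:2004.07451.

[3] S. N. Sahoo et al., Commun. Phys. **6**, 203 (2023); arXiv:2201.11425.

[4] Y. Aharonov, S. Popescu, D. Rohrlich and P. Skrzypczyk, New J. Phys. **15**, 113015 (2013).

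[5] H. M. Wiseman, Phys. Rev. A **65**, 032111 (2002).

[6] T. Denkmayr et al., Nat. Commun. **5**, 4492 (2014); J. M. Ashby, P. D. Schwarz and M. Schlosshauer, Phys. Rev. A **94**, 012102 (2016).

[7] Q. Duprey, S. Kanjilal, U. Sinha, D. Home and A. Matzkin, Ann. Phys. **391**, 1 (2018).

[8] A. Di Lorenzo, arXiv:1205.3755 (2012); arXiv:1408.0363 (2014).

[9] J. A. Barandes, arXiv:2602.09380 (2026).

[10] L. Vaidman et al., Phys. Rev. A **96**, 032114 (2017).

[11] J. R. Hance, M. Ji and H. F. Hofmann, New J. Phys. **25**, 113028 (2023).

[12] C. W. Helstrom, *Quantum Detection and Estimation Theory* (Academic Press, 1976).

[13] L. P. Hughston, R. Jozsa and W. K. Wootters, Phys. Lett. A **183**, 14 (1993).

[14] M. Ringbauer et al., Phys. Rev. X **8**, 041007 (2018).

[15] G. Vallone and D. Dequal, Phys. Rev. Lett. **116**, 040502 (2016).

[16] P. M. Pearle, Phys. Rev. D **2**, 1418 (1970).
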